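\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ot}{\overline{\theta}}

\title{A short proof of strong ill-posedness and non-existence in Sobolev spaces for generalized SQG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the generalized surface quasi-geostrophic equation in the plane,
\[
\partial_t\theta+v(\theta)\cdot\nabla\theta=0,\qquad v(\theta)=\nabla^\perp\Lambda^{\gamma-1}\theta,\qquad \gamma\in(-1,1).
\]
C\'ordoba, Lucas-Manch\'on and Mart\'inez-Zoroa proved norm inflation and non-existence of solutions in $H^\beta$ for $\beta\in[1,2+\gamma)\cap(\frac32+\gamma,2+\gamma)$. We give a short proof of both theorems, with no approximate solutions, no oscillatory integrals and no energy estimates of fractional order.

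The key observation is that a fast oscillation placed away from a radial vortex keeps its $L^\infty$ norm. Interpolating this with one Sobolev norm of high integer order shows that the oscillation generates almost no velocity gradient. The same argument lowers the threshold $\frac32+\gamma$ to $1+\gamma$.
\end{abstract}

\tableofcontents

\section{Introduction}

The surface quasi-geostrophic (SQG) equation governs the temperature on the boundary of a rapidly rotating stratified fluid. Since \cite{CMT} it has also served as a two-dimensional test case for questions about the 3D Euler equations. It belongs to the family of generalized SQG (gSQG) equations
\begin{equation}\label{gSQG}
\left\{\begin{array}{l}
\partial_t\theta+v(\theta)\cdot\nabla\theta=0,\\[1mm]
v(\theta)=\nabla^\perp\Lambda^{\gamma-1}\theta,\\[1mm]
\theta(\cdot,0)=\theta_0,
\end{array}\right.
\end{equation}
where $x\in\R^2$, $\gamma\in(-1,1)$, $\Lambda=(-\Delta)^{1/2}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The value $\gamma=0$ gives SQG, and the endpoint $\gamma=-1$ is the 2D Euler equation for the vorticity. The velocity is divergence free, and for $h\in C_c^\infty$ it has the representation
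\begin{equation}\label{kernel}
v(h)(x)=P.V.\int_{\R^2}K(x-y)h(y)\,dy,\qquad K(x)=c_\gamma\frac{x^\perp}{|x|^{3+\gamma}},
\end{equation}
with $x^\perp=(-x_2,x_1)$ and $c_\gamma\neq0$.

The following results are the closest to ours.
\begin{itemize}
\item \textbf{Local well-posedness.} Smooth data have smooth solutions for a short time, see \cite{CMT,CCW} for $\gamma\le0$ and \cite{CCCGW} for $\gamma>0$. The critical Sobolev space is $H^{2+\gamma}$.
\item \textbf{Critical Sobolev spaces.} Strong ill-posedness is due to Bourgain and Li \cite{BL} for Euler, and to C\'ordoba and Mart\'inez-Zoroa \cite{CM1} and Jeong and Kim \cite{JK} for SQG.
\item \textbf{Supercritical Sobolev spaces for Euler and SQG.} Norm inflation and non-existence for SQG in $H^\beta$, $\frac32<\beta<2$, were obtained in \cite{CM1}. C\'ordoba, Mart\'inez-Zoroa and O\.za\'nski \cite{CMO} constructed Euler solutions that instantly lose a fixed amount of Sobolev regularity. Chen, Miao and Xie \cite{CMX} recently did the same for SQG and all $1<\beta<2$.
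\item \textbf{H\"older spaces.} For $\gamma\in(0,1)$, the equation is strongly ill-posed even in H\"older spaces of order larger than $1+\gamma$, see \cite{CM2}.
\item \textbf{Supercritical Sobolev spaces for gSQG.} C\'ordoba, Lucas-Manch\'on and Mart\'inez-Zoroa \cite{CLM} proved norm inflation and non-existence in $H^\beta$ for every $\gamma\in(-1,1)$ and $\beta\in[1,2+\gamma)\cap(\frac32+\gamma,2+\gamma)$.
\end{itemize}
Our purpose is to give a simpler proof of the two theorems of \cite{CLM}. The only fact about \eqref{gSQG} that we take from the literature is the local theory for smooth data.

\subsection{Notation}
\begin{itemize}
\item $B_R(x)$ is the closed ball of center $x$ and radius $R$, and $B_R=B_R(0)$. Polar coordinates are $(r,\alpha)$, and $e_r=x/|x|$.
\item All norms are taken over $\R^2$. We set $\|h\|_{H^\sigma}=\|(1-\Delta)^{\sigma/2}h\|_{L^2}$ and $\|h\|_{\dot H^\sigma}=\|\Lambda^\sigma h\|_{L^2}$. The theorems do not depend on the choice among equivalent norms.
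\item $\Delta_j$, $j\in\mathbb Z$, are the homogeneous Littlewood--Paley projections, and
\[
\|h\|_X:=\sum_{j\in\mathbb Z}2^{(1+\gamma)j}\|\Delta_jh\|_{L^\infty}.
\]
\item A \emph{multiplier of order $\sigma$} is a Fourier multiplier $P$ whose symbol is homogeneous of degree $\sigma$ and smooth away from the origin. We use Bernstein's inequalities \cite[Chapter 2]{BCD}: for $1\le p\le\infty$,
\[
\|P\Delta_jh\|_{L^p}\le C2^{\sigma j}\|\Delta_jh\|_{L^p},\qquad
\|\Delta_jh\|_{L^\infty}\le C\min\{\|h\|_{L^\infty},\,2^j\|\Delta_jh\|_{L^2}\}.
\]
\item A \emph{smooth solution} on $[0,T]$ is one that is $C^\infty$ and compactly supported in $\R^2\times[0,T]$. Other solutions are understood in the sense of distributions.
\end{itemize}

\subsection{Main results}

\begin{thm}[Strong ill-posedness]\label{inflation}
Let $\gamma\in(-1,1)$ and $\beta\in[1,2+\gamma)\cap(1+\gamma,2+\gamma)$. Given $0<t_*\le T$, $0<c_0<1$ and $M>1$, there is $\theta_0\in C_c^\infty$ with $\|\theta_0\|_{H^\beta}\le c_0$ for which \eqref{gSQG} has a smooth solution $\theta$ on $[0,T]$ satisfying
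\[
\|\theta(t)\|_{H^\beta}\ge Mc_0\ \text{ for } t\in[t_*,T],\qquad
\supp\theta(t)\subset\supp\theta_0+B_{c_0T}\ \text{ for } t\in[0,T].
\]
This solution is unique in $L^\infty([0,T],H^\beta)$, and hence in $L^\infty([0,T],H^{\beta+\frac12})$.
\end{thm}

\begin{thm}[Non-existence]\label{nonexistence}
Let $\gamma,\beta$ be as in Theorem \ref{inflation} and let $s\in(1+\gamma,\beta)$. Given $T>0$ and $0<c_0<1$, there is $\theta_0$ with $\|\theta_0\|_{H^\beta}\le c_0$ for which \eqref{gSQG} has exactly one solution in the class
\begin{equation}\label{class}
L^\infty([0,T],H^s)\cap C([0,T],C^2_{loc}(\R^2)),
\end{equation}
and this solution has $\|\theta(t)\|_{H^\beta}=\infty$ for every $t\in(0,T]$.
\end{thm}

\begin{rmk}
Theorems 1 and 2 of \cite{CLM} follow by taking $\beta>\frac32+\gamma$ and $s=\frac32+\gamma$. For $\gamma=0$ the wider range of $\beta$ is already covered by \cite{CMX}, with a fixed loss of regularity that we do not recover.
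\end{rmk}

\subsection{Sketch of the proof}

As in \cite{CM1,CLM}, we start from a radial steady state plus an angular oscillation,
\[
f(r)+N^{-\beta}g(r)\cos(N\alpha),\qquad \supp f\cap\supp g=\emptyset .
\]
We fix $f$, $g$ and a time $\tau$, and let $N\to\infty$. The flow of the exact solution $\theta_N$ carries the two summands to functions $F_N$ and $G_N$. As long as the velocity is uniformly Lipschitz, their supports stay apart and each acts on the other as a smooth drift.

Transport gives $\|G_N\|_{L^\infty}\lesssim N^{-\beta}$. An energy estimate gives $\|G_N\|_{H^m}\lesssim N^{m-\beta}$ as long as $\|G_N\|_X\le1$. Interpolating between the two,
\[
\|G_N\|_X\lesssim N^{\frac{m}{m-1}(1+\gamma)-\beta},
\]
which tends to zero if $\beta>1+\gamma$ and $m$ is large. The norm $X$ controls the velocity gradient, so the argument closes. Hence $\theta_N$ exists on $[0,\tau]$, and its flow converges in $C^1$ to the differential rotation generated by $f$. This rotation stretches radial vectors linearly in time, which yields $\|G_N(t)\|_{\dot H^\beta}\gtrsim t^\beta$. Since $\beta<2+\gamma$, scaling turns this slow growth into Theorem \ref{inflation}.

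For Theorem \ref{nonexistence} we place infinitely many such solutions far from each other. Each one feels the rest as a small drift, and is controlled by the same stability lemma as $F_N$.

\subsubsection{Differences with the earlier proofs}

In \cite{CLM} the solution is compared in $H^{\beta+\frac12}$ with an explicit pseudosolution. This requires pointwise bounds for the singular integral \eqref{kernel} on oscillating functions, bounds for the error in the equation, and a long energy estimate based on higher order fractional Leibniz rules. The interpolation above makes these three steps unnecessary.

Several of our ingredients come from earlier work. The splitting of the exact solution into two transported parts is used in \cite{CMO,CMX}. For $\gamma=0$, \cite{CMX} points out a Riccati inequality for the oscillating part in a H\"older space, valid for times of order $\log N$, and then refines it in coordinates adapted to the shear. By \cite{CM2}, H\"older norms alone cannot be propagated when $\gamma>0$, and our pair of norms $L^\infty$, $H^m$ is a substitute that works for every $\gamma$. Obtaining norm growth from the deformation of the flow and a fast oscillation is the mechanism of \cite{BL}. The cancellation in Lemma \ref{odd} is that of \cite{CCCGW}. The gluing by translations and the scheme of the uniqueness proof follow \cite{CM1,CLM}.

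\subsection{Outline of the paper}

Subsection \ref{technical} contains the energy and stability estimates. Subsection \ref{radial} studies the perturbed vortex, and Subsection \ref{proofinflation} rescales it to prove Theorem \ref{inflation}. Theorem \ref{nonexistence} is proved in Section \ref{gluing}.

\section{Strong ill-posedness}

From now on we fix $\gamma\in(-1,1)$ and exponents $1+\gamma<s<\beta<2+\gamma$ with $\beta\ge1$. We also fix an integer $m\ge5$ so large that
\begin{equation}\label{choicem}
m\kappa<\beta,\qquad\text{where }\ \kappa:=\frac{1+\gamma}{m-1}.
\end{equation}
Constants may depend on $\gamma,s,\beta,m$ without mention.

We use the classical local theory in the following form (see \cite{CMT,CCW} for $\gamma\le0$ and \cite{CCCGW} for $\gamma>0$): \emph{for each $\theta_0\in C_c^\infty$ there is $T^*\in(0,\infty]$ such that \eqref{gSQG} has a unique smooth solution on $[0,T]$ for every $T<T^*$, and if $T^*<\infty$ then $\|\theta(t)\|_{H^m}$ is unbounded on $[0,T^*)$.} The fact that one such norm controls all the higher ones can also be read from \eqref{E3} below, whose proof works for every integer $m$.

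\subsection{Technical lemmas}\label{technical}

\begin{lma}\label{velocity}
We have
\begin{gather}
\|v(h)\|_{L^\infty}\le C_1\|h\|_{H^s},\qquad \|\nabla v(h)\|_{L^\infty}\le C\|h\|_X,\label{vbound}\\
\|h\|_X\le C\|h\|_{L^\infty}^{1-\kappa}\|h\|_{H^m}^{\kappa}\le C\|h\|_{H^m},\label{interp}
\end{gather}
for $h\in H^s$ in the first inequality and $h\in H^m$ in the others.
\end{lma}

\begin{proof}
The function $|\xi|^{2\gamma}(1+|\xi|^2)^{-s}$ is integrable, so the first bound follows from Cauchy--Schwarz on the Fourier side. The second follows from Bernstein's inequality, since $\nabla v$ has order $1+\gamma$. For \eqref{interp}, insert
\[
\|\Delta_jh\|_{L^\infty}\le C\min\{\|h\|_{L^\infty},\,2^{-(m-1)j}\|h\|_{H^m}\}
\]
in the definition of $\|h\|_X$ and split the sum where the two bounds cross. Both parts are convergent geometric series because $0<1+\gamma<m-1$.
\end{proof}

\begin{lma}\label{odd}
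There is $C_2\ge1$ such that, for $w\in H^s$ and $\varphi\in H^m$,
\[
\left|\int w\,v(w)\cdot\nabla\varphi\,dx\right|\le C_2\|\varphi\|_{H^m}\|w\|_{L^2}^2 .
\]
If $\gamma>0$, the same holds with $\|\varphi\|_X$ in place of $\|\varphi\|_{H^m}$.
\end{lma}

\begin{proof}
By Lemma \ref{velocity} and density we may assume $w,\varphi\in C_c^\infty$. If $\gamma\le0$, we apply H\"older's inequality and the Sobolev embeddings $\|v(w)\|_{L^{2/(1+\gamma)}}\le C\|w\|_{L^2}$ and $\|\nabla\varphi\|_{L^{2/|\gamma|}}\le C\|\varphi\|_{H^m}$, where $2/0=\infty$.

Let $\gamma>0$. Since $K$ is odd, the integral equals
\[
\frac12\iint K(z)\cdot\big(\nabla\varphi(y+z)-\nabla\varphi(y)\big)\,w(y+z)\,w(y)\,dy\,dz .
\]
We decompose $\varphi=\sum_j\Delta_j\varphi$ and use Cauchy--Schwarz in $y$. As $0<\gamma<1$, this gives the bound
\[
C\|w\|_{L^2}^2\sum_j2^j\|\Delta_j\varphi\|_{L^\infty}\int\frac{\min\{1,2^j|z|\}}{|z|^{2+\gamma}}\,dz\le C\|w\|_{L^2}^2\|\varphi\|_X ,
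\]
and $\|\varphi\|_X\le C\|\varphi\|_{H^m}$ by \eqref{interp}.
\end{proof}

\begin{lma}[Energy estimates]\label{energy}
Let $h,\varphi\in C_c^\infty$ and let $u$ be a smooth divergence free field. Then
\begin{align}
|(u\cdot\nabla h,h)_{H^m}|&\le C\|u\|_{C^m}\|h\|_{H^m}^2,\label{E1}\\
|(v(h)\cdot\nabla\varphi,h)_{H^m}|&\le C\|\varphi\|_{H^{m+2}}\|h\|_{H^m}^2,\label{E2}\\
|(v(h)\cdot\nabla h,h)_{H^m}|&\le C\|h\|_X\|h\|_{H^m}^2.\label{E3}
\end{align}
\end{lma}

\begin{proof}
The $H^m$ scalar product is a linear combination of the products $(\partial^{\mathbf n}\,\cdot\,,\partial^{\mathbf n}\,\cdot\,)_{L^2}$ with $n=|\mathbf n|\le m$. We fix $\mathbf n$, expand by the Leibniz rule, and consider a term in which $k$ of the $n$ derivatives fall on the velocity.

In \eqref{E1} the term $k=0$ vanishes by incompressibility. The others are bounded by placing the derivatives of $u$ in $L^\infty$.

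In \eqref{E2} the term $k=n$ is bounded by Lemma \ref{odd} with $w=\partial^{\mathbf n}h$. If $0=k<n$, we place $v(h)$ in $L^\infty$ by \eqref{vbound}. If $0<k<n$, then $0<k+\gamma<m$, and we place the derivatives of $v(h)$ in $L^2$ and those of $\varphi$ in $L^\infty$.

In \eqref{E3} the term $k=0$ vanishes again. If $\gamma>0$, the term $k=n$ is bounded by Lemma \ref{odd} with $w=\partial^{\mathbf n}h$ and $\varphi=h$. Every remaining term has the form $\int\partial^{\mathbf n}h\,(Ph)(P'h)\,dx$, where $P$ and $P'$ are multipliers of orders $\sigma=k+\gamma$ and $\sigma'=n+1-k$, with
\[
\sigma,\sigma'\ge1+\gamma,\qquad \sigma+\sigma'=n+1+\gamma .
\]
It suffices to show that $\|(Ph)(P'h)\|_{L^2}\le C\|h\|_X\|h\|_{\dot H^n}$. If one order equals $1+\gamma$, the other equals $n$, and we place the corresponding factors in $L^\infty$ and $L^2$. Otherwise $\sigma,\sigma'<n$. We then write the product as $\sum_{i,j}(P\Delta_ih)(P'\Delta_jh)$ and estimate
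\[
\sum_{i\le j}\|P\Delta_ih\|_{L^\infty}\|P'\Delta_jh\|_{L^2}
\le C\|h\|_{\dot H^n}\sum_i2^{\sigma i}\|\Delta_ih\|_{L^\infty}\sum_{j\ge i}2^{(\sigma'-n)j}
\le C\|h\|_{\dot H^n}\|h\|_X .
\]
The sum over $j<i$ is bounded in the same way, with $P$ and $P'$ exchanged.
\end{proof}

The next lemma says that a part of a solution which is separated from the rest solves gSQG with a smooth drift,
\begin{equation}\label{drift}
\partial_th+(v(h)+u)\cdot\nabla h=0,\qquad \operatorname{div}u=0 .
\end{equation}

\begin{lma}\label{far}
For each $d>0$ there are a smooth divergence free field $K_d$ and a number $\omega(d)<\infty$, with $\omega(d)\to0$ as $d\to\infty$, such that for every $h\in H^s$
\[
\|K_d*h\|_{C^m}\le\omega(d)\|h\|_{L^2},\qquad
v(h)(x)=K_d*h(x)\ \text{ if }\operatorname{dist}(x,\supp h)\ge d .
\]
\end{lma}

\begin{proof}
Let $K_d(x)=\chi(|x|/d)K(x)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[\frac12,\infty)$. This field is a radial multiple of $x^\perp$, so it is divergence free. Since $\gamma>-1$, we have
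\[
\|\partial^{\mathbf n}K_d\|_{L^2}=d^{-1-\gamma-|\mathbf n|}\|\partial^{\mathbf n}K_1\|_{L^2}<\infty,
\]
and the bound follows from Cauchy--Schwarz. The identity follows from \eqref{kernel} for $h\in C_c^\infty$, and in general by truncating and mollifying $h$.
\end{proof}

\begin{lma}[Stability]\label{stability}
Let $\ot$ be a smooth solution of \eqref{gSQG} on $[0,T]$. There is $A=A(\ot,T)\ge1$, unchanged by translations of $\ot$, with the following property. If $h$ is a smooth solution of \eqref{drift} on $[0,T']\subset[0,T]$, with $h(0)=\ot(0)$ and $\sup_t\|u(t)\|_{C^m}\le\delta$ for some $0<\delta\le1/A$, then
\[
\|h(t)-\ot(t)\|_{H^m}\le A\delta\qquad\text{for }t\in[0,T'].
\]
\end{lma}

\begin{proof}
The difference $w=h-\ot$ satisfies
\[
\partial_tw+(v(\ot)+u)\cdot\nabla w+v(w)\cdot\nabla\ot+v(w)\cdot\nabla w=-u\cdot\nabla\ot .
\]
Let $y=\|w\|_{H^m}$. For $\delta\le1$, Lemmas \ref{velocity} and \ref{energy} give $y'\le \overline C(y+y^2+\delta)$, where $\overline C$ depends only on Sobolev norms of $\ot$. Set $A=e^{2\overline CT}$. As long as $y\le1$, Gr\"onwall's inequality gives $y\le(A-1)\delta<1$. Hence this bound holds on all of $[0,T']$.
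\end{proof}

\subsection{Perturbations of a radial solution}\label{radial}

Fix a radial $f\in C_c^\infty$ with $f\ge0$, $f\not\equiv0$ and $\supp f\subset B_1$. Since $\Lambda^{\gamma-1}f$ is radial, $v(f)=\Omega(r)x^\perp$ for some function $\Omega$. Thus $f$ is a stationary solution, and its flow in polar coordinates is
\[
\Phi_t(r,\alpha)=(r,\alpha+t\Omega(r)).
\]
For $r=|x|>1$ we have
\[
r^2\Omega(r)=c_\gamma\int\frac{x\cdot(x-y)}{|x-y|^{3+\gamma}}f(y)\,dy\ne0,
\]
because $x\cdot(x-y)>0$ on the support of $f$. On the other hand, $\Omega(r)\to0$ as $r\to\infty$, since $v(f)$ is bounded. So $\Omega$ is not constant on $(2,\infty)$, and we can fix a radial $g\in C_c^\infty$, supported in $\{r>2\}$, with $g\Omega'\not\equiv0$. Constants may now depend on $f$ and $g$ as well.

For integers $N\ge1$ let $g_N=N^{-\beta}g(r)\cos(N\alpha)$. Differentiation and interpolation give
\begin{equation}\label{data}
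\|g_N\|_{L^\infty}\le CN^{-\beta},\qquad \|g_N\|_{H^\sigma}\le CN^{\sigma-\beta}\quad\text{for }0\le\sigma\le m.
\end{equation}
Let $\theta_N$ be the solution of \eqref{gSQG} with datum $f+g_N$, and let $\Phi_t^N$ be the flow of $v(\theta_N)$. Then
\[
\theta_N=F_N+G_N,\qquad F_N(t):=f\circ(\Phi^N_t)^{-1},\qquad G_N(t):=g_N\circ(\Phi^N_t)^{-1}.
\]
The flow preserves area, so all $L^p$ norms of $F_N$ and of $G_N$ are constant in time.

\begin{lma}\label{longtime}
Let $\tau>0$. For all large $N$ the solution $\theta_N$ exists on $[0,\tau]$, and
\begin{equation}\label{convergence}
\lim_{N\to\infty}\ \sup_{t\in[0,\tau]}\big(\|F_N-f\|_{H^m}+\|G_N\|_X+\|G_N\|_{H^s}\big)=0 .
\end{equation}
\end{lma}

\begin{proof}
Suppose that on an interval $[0,\tau']\subset[0,\tau]$ the solution exists and satisfies
\begin{equation}\label{boot}
\|F_N-f\|_{H^m}+\|G_N\|_X\le1 .
\end{equation}
We work on this interval, and write $C_\tau$ for constants independent of $N$ and $\tau'$.

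By Lemma \ref{velocity}, $\|\nabla v(\theta_N)\|_{L^\infty}\le C$. The supports of $F_N$ and $G_N$ start at distance at least $1$, so they remain at distance at least $d=e^{-C\tau}$. By Lemma \ref{far}, $F_N$ solves \eqref{drift} with $u=K_d*G_N$, and $\|u\|_{C^m}\le\omega(d)\|g_N\|_{L^2}\le C_\tau N^{-\beta}$. For large $N$, Lemma \ref{stability} with $\ot=f$ gives
\begin{equation}\label{Fbound}
\|F_N-f\|_{H^m}\le C_\tau N^{-\beta}.
\end{equation}
Likewise, $G_N$ solves \eqref{drift} with $u=K_d*F_N$, and now $\|u\|_{C^m}\le\omega(d)\|f\|_{L^2}$. From \eqref{E1}, \eqref{E3} and \eqref{boot} we get $\frac{d}{dt}\|G_N\|_{H^m}\le C_\tau\|G_N\|_{H^m}$, and so $\|G_N\|_{H^m}\le C_\tau N^{m-\beta}$. We interpolate this with the conserved $L^\infty$ and $L^2$ norms of $G_N$, both at most $CN^{-\beta}$. By \eqref{interp} and Sobolev interpolation,
\begin{equation}\label{Gbound}
\|G_N\|_X\le C_\tau N^{m\kappa-\beta},\qquad \|G_N\|_{H^s}\le C_\tau N^{s-\beta}.
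\end{equation}
Both exponents are negative, by \eqref{choicem} and $s<\beta$.

Thus, for large $N$, \eqref{boot} implies the same bound with $\frac12$ in place of $1$. The improved bound also holds at $t=0$, by \eqref{interp} and \eqref{data}. By continuity, \eqref{boot} holds at all times in $[0,\tau]$ at which the solution exists. In particular $\|\theta_N\|_{H^m}$ stays bounded, so the solution exists on all of $[0,\tau]$. Now \eqref{convergence} follows from \eqref{Fbound} and \eqref{Gbound}.
\end{proof}

\begin{lma}\label{growth}
There is $c>0$ such that, for every $\tau>0$ and all $N$ large enough depending on $\tau$,
\[
\|G_N(t)\|_{\dot H^\beta}\ge c\,t^\beta\qquad\text{for }t\in[0,\tau].
\]
\end{lma}

\begin{proof}
By Lemmas \ref{velocity} and \ref{longtime}, $v(\theta_N)\to v(f)$ in $C^1$, uniformly on $[0,\tau]$. The field $v(f)$ has bounded derivatives of all orders. Gr\"onwall's inequality, applied first to the equation of the flow and then to that of its differential, shows that $\Phi^N_t-\Phi_t\to0$ and $D\Phi_t^N-D\Phi_t\to0$ uniformly on $\R^2\times[0,\tau]$.

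Since $\det D\Phi^N_t=1$, the chain rule gives $(\nabla^\perp G_N)\circ\Phi^N_t=D\Phi^N_t\,\nabla^\perp g_N$. Moreover,
\[
N^{\beta-1}\nabla^\perp g_N=\frac{g(r)}{r}\sin(N\alpha)\,e_r+O(N^{-1}),\qquad |D\Phi_t\,e_r|^2=1+t^2r^2\Omega'(r)^2,
\]
where the error is supported in $\supp g$. The mean of $\sin^2(N\alpha)$ is $\frac12$, so, uniformly on $[0,\tau]$,
\[
N^{2\beta-2}\|\nabla G_N(t)\|_{L^2}^2\longrightarrow\tfrac12\|g/r\|_{L^2}^2+\tfrac12t^2\|g\Omega'\|_{L^2}^2 .
\]
The first term on the right is positive. Hence, for large $N$ and all $t\in[0,\tau]$,
\[
\|\nabla G_N(t)\|_{L^2}\ge 2^{-1/2}\|g\Omega'\|_{L^2}\,tN^{1-\beta},\qquad\text{while}\qquad \|G_N(t)\|_{L^2}=2^{-1/2}\|g\|_{L^2}N^{-\beta}.
\]
As $\beta\ge1$, interpolation yields
\[
\|G_N(t)\|_{\dot H^\beta}\ge\|\nabla G_N(t)\|_{L^2}^{\beta}\|G_N(t)\|_{L^2}^{1-\beta}\ge2^{-1/2}\|g\Omega'\|_{L^2}^\beta\|g\|_{L^2}^{1-\beta}\,t^\beta .\qedhere
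\]
\end{proof}

\subsection{Proof of the strong ill-posedness}\label{proofinflation}

Both theorems will be deduced from the following statement.

\begin{prp}\label{block}
For every $T>0$ and $\varepsilon\in(0,1)$ there is a smooth solution $\theta$ of \eqref{gSQG} on $[0,T]$ with $\supp\theta(0)\subset B_1$ and
\[
\|\theta(0)\|_{H^\beta}\le\varepsilon,\qquad
\sup_{t\in[0,T]}\|\theta(t)\|_{H^s}\le\varepsilon,\qquad
\inf_{t\in[\varepsilon T,T]}\|\theta(t)\|_{H^\beta}\ge\frac1\varepsilon .
\]
\end{prp}

\begin{proof}
By \eqref{data} and Lemmas \ref{longtime} and \ref{growth}, there is $C_0$, independent of $\tau$, such that for all $N$ large enough depending on $\tau$ and all $t\in[0,\tau]$,
\begin{equation}\label{unit}
\|\theta_N(0)\|_{H^\beta}\le C_0,\qquad\|\theta_N(t)\|_{H^s}\le C_0,\qquad\|\theta_N(t)\|_{\dot H^\beta}\ge c\,t^\beta-C_0 .
\end{equation}
Let $a=\varepsilon/C_0$. For $\lambda\ge1$, the function
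\[
\theta(x,t)=a\lambda^{1-\beta}\theta_N(\lambda x,\mu t),\qquad \mu:=a\lambda^{2+\gamma-\beta},
\]
is again a solution of gSQG. It satisfies
\[
\|\theta(t)\|_{\dot H^\beta}=a\|\theta_N(\mu t)\|_{\dot H^\beta},\qquad
\|\theta(t)\|_{H^\sigma}\le a\|\theta_N(\mu t)\|_{H^\sigma}\quad\text{for }0\le\sigma\le\beta .
\]
Since $\beta<2+\gamma$, we have $\mu\to\infty$ as $\lambda\to\infty$. We first fix $\lambda$ so large that $f$ and $g$ are supported in $B_\lambda$ and $a\big(c(\mu\varepsilon T)^\beta-C_0\big)\ge1/\varepsilon$. We then fix $N$ so large that \eqref{unit} holds with $\tau=\mu T$. The resulting $\theta$ has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inflation}]
Apply Proposition \ref{block} with $\varepsilon=\min\{c_0,\,c_0/C_1,\,1/M,\,t_*/T\}$. This gives the two bounds in $H^\beta$. By \eqref{vbound} the speed is at most $c_0$, which gives the inclusion of the supports.

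Let $\tilde\theta\in L^\infty([0,T],H^\beta)$ be a solution with the same datum. Then $w=\tilde\theta-\theta$ satisfies
\begin{equation}\label{difference}
\partial_tw+v(\tilde\theta)\cdot\nabla w+v(w)\cdot\nabla\theta=0 .
\end{equation}
Here $w\in L^\infty([0,T],H^1)$, and the velocities are bounded and divergence free, so we may multiply by $w$ and integrate. The transport term vanishes, and Lemma \ref{odd} gives $\frac{d}{dt}\|w\|_{L^2}^2\le2C_2\|\theta\|_{H^m}\|w\|_{L^2}^2$. Therefore $w=0$.
\end{proof}

\section{Non-existence of solutions}\label{gluing}

\begin{proof}[Proof of Theorem \ref{nonexistence}]
Let $\varepsilon=\min\{c_0,(2C_1T)^{-1}\}$ and $\varepsilon_j=2^{-j}\varepsilon$ for $j\ge1$. Let $\ot_j$ be the solution given by Proposition \ref{block} for $T$ and $\varepsilon_j$, translated so that $\supp\ot_j(0)\subset B_1(x_j)$. The points $x_j$ are still to be chosen. The constant $A_j=A(\ot_j,T)$ of Lemma \ref{stability} and the number $L_j=1+\sup_{t}\|\ot_j(t)\|_{H^m}$ do not depend on them. We can therefore first choose $d_j\ge1$ with
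\begin{equation}\label{choiced}
A_j\,\omega(d_j)\le\frac{\varepsilon_j}{2},\qquad e^{C_2L_jT}\omega(d_j)\le2^{-j-1},
\end{equation}
and then choose the points so that $|x_i-x_j|\ge d_i+d_j+6$ for $i\ne j$. In this way $B_3(x_j)$ is at distance at least $d_j$ from every other ball $B_3(x_i)$. We set
\[
\theta_0=\sum_{j\ge1}\ot_j(0),\qquad\text{so that}\qquad\|\theta_0\|_{H^\beta}\le\sum_{j\ge1}\varepsilon_j\le c_0 .
\]

\medskip\noindent\textbf{1. Finitely many pieces.}
Let $\theta^J$ be the smooth solution with datum $\sum_{j\le J}\ot_j(0)$. Write $\theta^J=\sum_{j\le J}h_j^J$, where $h^J_j$ is $\ot_j(0)$ transported by the flow of $v(\theta^J)$. We claim that $\theta^J$ exists on $[0,T]$ and that
\begin{equation}\label{close}
\|h^J_j(t)-\ot_j(t)\|_{H^m}\le\varepsilon_j\qquad\text{for all }j\le J .
\end{equation}
Suppose that \eqref{close} holds on $[0,T']\subset[0,T]$. There we have $\|h_j^J\|_{H^s}\le2\varepsilon_j$, so $\|v(\theta^J)\|_{L^\infty}\le2C_1\varepsilon\le1/T$ and $\supp h^J_j\subset B_2(x_j)$. By Lemma \ref{far}, $h_j^J$ solves \eqref{drift} with $u=K_{d_j}*(\theta^J-h_j^J)$. The $L^2$ norm of $\theta^J-h^J_j$ is conserved and at most $1$, so $\|u\|_{C^m}\le\omega(d_j)$. Lemma \ref{stability} and \eqref{choiced} now give \eqref{close} with $\varepsilon_j/2$ in place of $\varepsilon_j$. Since the left side of \eqref{close} vanishes at $t=0$, the claim follows by continuity and the local theory.

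\medskip\noindent\textbf{2. Passage to the limit.}
For fixed $j$, the functions $h_j^J$ are supported in $B_2(x_j)$ and bounded in $H^m$, and $\partial_th_j^J=-v(\theta^J)\cdot\nabla h^J_j$ is bounded in $L^2$, uniformly in $J$ and $t$. By interpolation they are equicontinuous in time with values in $H^{m-1}$. The theorems of Rellich and Arzel\`a--Ascoli and a diagonal argument give a subsequence along which $h^J_j\to h_j$ in $C([0,T],H^{m-1})$ for every $j$. Each limit $h_j$ is supported in $B_2(x_j)$ and inherits the bound \eqref{close}.

Let $\theta=\sum_jh_j$. Since $H^{m-1}\subset C^2$, the subsequence $\theta^J$ converges to $\theta$ in $C([0,T],C^2_{loc})$. Since $\|h_j^J\|_{H^s}\le2\varepsilon_j$, it also converges in $C([0,T],H^s)$, and so $v(\theta^J)\to v(\theta)$ uniformly. Hence $\theta$ solves \eqref{gSQG} and belongs to the class \eqref{class}.

\medskip\noindent\textbf{3. Loss of regularity.}
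Take $\eta\in C_c^\infty$ supported in $B_3$ and equal to $1$ on $B_2$. Then $h_j=\eta(\cdot-x_j)\theta$, and multiplication by $\eta(\cdot-x_j)$ is bounded on $H^\beta$ with a norm $C$ independent of $j$. Given $t\in(0,T]$, for every $j$ with $\varepsilon_jT\le t$ we get
\[
C\|\theta(t)\|_{H^\beta}\ge\|h_j(t)\|_{H^\beta}\ge\|\ot_j(t)\|_{H^\beta}-\varepsilon_j\ge\frac1{\varepsilon_j}-\varepsilon_j .
\]
Letting $j\to\infty$ shows that $\|\theta(t)\|_{H^\beta}=\infty$.

\medskip\noindent\textbf{4. Uniqueness.}
Let $\tilde\theta$ be a solution in the class \eqref{class} with datum $\theta_0$. It is bounded and weakly continuous in time with values in $H^s$. By the proof of \eqref{vbound}, $v(\tilde\theta)(x,t)$ is the pairing of $\tilde\theta(t)$ with an element of $H^{-s}$ that depends continuously on $x$. So $v(\tilde\theta)$ is continuous, and it is bounded by some $V>0$. It follows that $\tilde\theta$ is $C^1$ in $(x,t)$ and constant along the integral curves of $v(\tilde\theta)$, which exist through every point by Peano's theorem. Thus its support spreads at speed at most $V$.

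Let $t_1$ be the largest time such that $\tilde\theta=\theta$ on $[0,t_1]$, and suppose that $t_1<T$. On the interval $I=[t_1,\min\{T,t_1+1/V\}]$ both solutions are supported in $\bigcup_jB_3(x_j)$. Let $w=\tilde\theta-\theta$, let $S=\sup_I\|w\|_{L^2}<\infty$, and let $w_j$ be the part of $w$ supported in $B_3(x_j)$. Since $w_j$ is the product of $w$ and a smooth cutoff, it lies in $H^s\cap C_c^2$. By \eqref{difference} and Lemma \ref{far},
\[
\partial_tw_j+v(\tilde\theta)\cdot\nabla w_j+v(w_j)\cdot\nabla h_j+\big(K_{d_j}*(w-w_j)\big)\cdot\nabla h_j=0 .
\]
We multiply by $w_j$ and integrate. Using $\|h_j\|_{H^m}\le L_j$ and $\|w-w_j\|_{L^2}\le S$, Lemmas \ref{odd} and \ref{far} give
\[
\frac{d}{dt}\|w_j\|_{L^2}\le C_2L_j\big(\|w_j\|_{L^2}+\omega(d_j)S\big),\qquad w_j(t_1)=0 .
\]
By Gr\"onwall's inequality and \eqref{choiced}, $\|w_j\|_{L^2}\le e^{C_2L_jT}\omega(d_j)S\le2^{-j-1}S$ on $I$. Summing over $j$ gives $S\le S/2$. Hence $w=0$ on $I$, which contradicts the definition of $t_1$.
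\end{proof}

\end{document}
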